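\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Loc}{Loc_f}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\id}{Id}
\def\EC{\mathcal{E}}
\def\FC{\mathcal{F}}
\def\GC{\mathcal{G}}
\def\HC{\mathcal{H}}
\def\LC{\mathcal{L}}
\def\PC{\mathcal{P}}
\def\ZM{\mathbb{Z}}
\def\ov{\overline}

\begin{document}

\title{Uniqueness of parity sheaves by cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

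\section{Introduction}

\subsection{Overview}

The theory of parity sheaves of Juteau, Mautner and Williamson rests on a uniqueness theorem \cite[Theorem 2.12]{JMW}: when the strata of a variety have no odd cohomology, an indecomposable parity complex is determined by a stratum, an indecomposable local system on it, and a shift. We prove this theorem, in full generality, by row and column operations.

Let $i$ be the inclusion of a closed stratum and $j$ that of its complement. Any complex $\FC$ is obtained by attaching $i_*i^*\FC$ to $j_!j^*\FC$. When $\FC$ is even, attaching a further even complex along the stratum merely adds a direct summand. For even $\FC$ and $\GC$, one column operation then gives each of the implications
\begin{align*}
j^*\FC \cong j^*\GC \quad &\Longrightarrow \quad
\FC \oplus i_*i^*\GC \cong \GC \oplus i_*i^*\FC, \\
j^*\FC \cong \PC_1 \oplus \PC_2 \quad &\Longrightarrow \quad
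\FC \oplus i_*i^*\FC \cong \FC_1 \oplus \FC_2, \text{ where } j^*\FC_r \cong \PC_r .
\end{align*}
The extra summands are sums of shifted local systems on the closed stratum. We cancel them, and the theorem follows by induction.

The proofs known to us all use the Krull-Remak-Schmidt property of the ambient derived category. This proof does not. Nor does it extend morphisms from open subsets, and the only $\Hom$ groups it computes live on a single stratum. As a by-product, the coefficient ring need not be complete when the strata are simply connected.

\subsection{Outline}

Section~\ref{sec-unique} contains the whole proof. We fix notation in~\ref{subsec-notation}, prove two standard lemmas in~\ref{subsec-lemmas}, and establish the two implications above in~\ref{subsec-attach} (Proposition~\ref{prop-stable}). The uniqueness theorem is Theorem~\ref{thm-main}. Section~\ref{sec-complements} is not needed for it. There we recover the formula for the multiplicities of parity sheaves (Corollary~\ref{cor-mult}) and discuss other rings of coefficients. The existence of parity sheaves is a separate question, which we do not consider.

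\subsection{Related work}

\subsubsection{The original proof}
The argument of \cite[\S 2.2]{JMW} has three steps. An induction over the strata computes the graded $\Hom$ from a $*$-even to a $!$-even complex. The resulting vanishing shows that morphisms between even complexes extend from open unions of strata. Finally, the endomorphism ring of an indecomposable complex is local, and this is used to see that the extended morphisms are invertible.

These steps are short, but the last one needs substantial input: the finite generation of $\Hom$ modules in the constructible derived category, the splitting of idempotents in that category \cite{LC}, and the lifting of idempotents in its endomorphism rings. Remark 2.1 of \cite{JMW} stresses that the whole theory is built on the resulting Krull-Remak-Schmidt property. We need the corresponding property only for local systems, where it is classical. From \cite{JMW} we keep the splitting of even complexes on a single stratum (Lemma~\ref{lem-stratum}). Extensions across a closed stratum are also studied in \cite[\S 2.3]{JMW}, with a view to existence.

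\subsubsection{Later versions}
The same three steps classify parity objects for graded highest weight categories in the work of Achar, Hardesty and Riche \cite[\S 2]{AHR}. The Krull-Remak-Schmidt property also underlies the parity motives of Eberhardt and Kelly \cite{EK}, and the geometric extensions of McNamara \cite{McN} and of Hone and Williamson \cite{HW}. Braden, Huh, Matherne, Proudfoot and Wang \cite{BHMPW} have recently given an inductive construction and classification of analogous modules attached to matroids.

\subsubsection{Schanuel's lemma and the exchange property}
Our two tools are borrowed from module theory. The first implication above is a form of Schanuel's lemma, and is proved in the usual way (see \cite{Yin} for a version in extriangulated categories). Viewing the attaching map as a universal one is in the spirit of Ringel's treatment of tilting modules \cite{Ri}. Lemma~\ref{lem-cancel} is the exchange property of objects with local endomorphism ring (see e.g. \cite{War}). What we believe to be new is that these two tools suffice to classify parity complexes, and in particular that the second implication can replace the study of endomorphism rings.

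\section{Attaching maps and uniqueness}
\label{sec-unique}

\subsection{Notation and assumptions}
\label{subsec-notation}

Let $k$ be a commutative Noetherian local ring. Let $X = \bigsqcup_{\lambda \in \Lambda} X_\lambda$ be a complex variety with an algebraic stratification. Thus there are finitely many strata, each is smooth, connected and locally closed, and the closure of each is a union of strata. We write $i_\lambda$ for the inclusion of $X_\lambda$ and $d_\lambda$ for its dimension. A connected linear algebraic group may act on $X$ preserving the strata, in which case all sheaves and derived categories are equivariant \cite{BL}.

We write $D(X)$ for the bounded derived category of sheaves of $k$-modules constructible for this stratification, and $\Loc(X_\lambda)$ for the category of local systems on $X_\lambda$ with free stalks of finite rank. As $k$ is local, $\Loc(X_\lambda)$ is closed under direct summands. The support of a complex is the closure of the set where its stalks are non-zero. Indecomposable objects are non-zero by convention.

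We make two assumptions on every stratum:
\begin{gather}
\label{assump-odd}
\Hom(\LC, \LC'[n]) = 0 \text{ for all $\LC, \LC' \in \Loc(X_\lambda)$ and all odd $n$;} \\
\label{assump-local}
\End(\LC) \text{ is a local ring for every indecomposable $\LC \in \Loc(X_\lambda)$.}
\end{gather}

\begin{remark}
\label{rem-setting}
In \cite{JMW} the ring $k$ is complete and \eqref{assump-odd} is assumed, along with a freeness condition which we do not need. For complete $k$, and in particular for a field, \eqref{assump-local} is automatic. Indeed, $\End(\LC)$ embeds in the endomorphisms of a stalk, so it is a finitely generated $k$-module, and it has no idempotents other than $0$ and $1$. A non-zero algebra with these two properties over a complete Noetherian local ring is local \cite[\S 6]{CR}. Hence our setting includes that of \cite{JMW}.
\end{remark}

Fix a function $\dagger : \Lambda \to \ZM/2$ (a \emph{pariversity}). We recall the following from \cite[Definition 2.4]{JMW}.

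\begin{defi}
A complex $\FC \in D(X)$ is {\bf even} if, for all $\lambda$ and $n$, the sheaves $\HC^n(i_\lambda^*\FC)$ and $\HC^n(i_\lambda^!\FC)$ lie in $\Loc(X_\lambda)$, and are zero unless $n \equiv \dagger(\lambda)$ modulo $2$. It is {\bf odd} if $\FC[1]$ is even, and {\bf parity} if it is the direct sum of an even and an odd complex.
\end{defi}

We use the same terms for complexes on a single stratum or on an open union of strata. If $\FC$ is even, then so are $i_\lambda^*\FC$, $i_\lambda^!\FC$ and the restriction of $\FC$ to any open union of strata.

A morphism between direct sums will be written as a matrix. Elementary row and column operations are compositions with automorphisms of the target and source, so they do not change the isomorphism class of the cone. The cone of a diagonal matrix is the direct sum of the cones of its diagonal entries.

\subsection{Two standard lemmas}
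\label{subsec-lemmas}

\begin{lem}
\label{lem-stratum}
If $A, B \in D(X_\lambda)$ are even, then $\Hom(A, B[1]) = 0$. Moreover, $A$ is a finite direct sum of shifts of indecomposable objects of $\Loc(X_\lambda)$.
\end{lem}

\begin{proof}
Truncation reduces the first claim to the case where $A$ and $B$ each have one non-zero cohomology sheaf, which is \eqref{assump-odd}. In particular the connecting morphisms $\tau_{>n}A \to (\tau_{\le n}A)[1]$ vanish, so $A \cong \bigoplus_n \HC^n(A)[-n]$. Each $\HC^n(A)$ is a sum of indecomposables, by induction on its rank.
\end{proof}

\begin{lem}
\label{lem-cancel}
In a triangulated category, suppose that $\FC \oplus E \cong \FC_1 \oplus \FC_2$, where $E$ is a finite direct sum of objects with local endomorphism rings. Then there are decompositions $\FC_r \cong E_r \oplus \FC_r'$, for $r = 1, 2$, with
\[
E \cong E_1 \oplus E_2 \qquad \text{and} \qquad \FC \cong \FC_1' \oplus \FC_2'.
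\]
\end{lem}

\begin{proof}
Removing the summands of $E$ one at a time, we may assume that $\End(E)$ is local. Let $\iota : E \to \FC_1 \oplus \FC_2$ and $\pi : \FC_1 \oplus \FC_2 \to E$ be the inclusion and projection, so that $\Cone(\iota) \cong \FC$. Since $\pi_1\iota_1 + \pi_2\iota_2 = \id$, one of the two terms is invertible, say the first. Then $\iota_1$ has a left inverse, and so is the inclusion of the first factor in a decomposition $\FC_1 \cong E \oplus \FC_1'$. Now $\iota : E \to E \oplus \FC_1' \oplus \FC_2$ is the column with entries $\id$, $0$, $\iota_2$. A row operation clears $\iota_2$, whence $\FC \cong \FC_1' \oplus \FC_2$.
\end{proof}

\subsection{Attaching a closed stratum}
\label{subsec-attach}

Let $i : Z \to X$ be the inclusion of a closed stratum and $j : U \to X$ the inclusion of its complement. Any $\FC \in D(X)$ sits in the standard distinguished triangle \cite[\S 1.4]{BBD}
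\begin{equation}
\label{eq-triangle}
i_*i^*\FC[-1] \stackrel{\partial}{\longrightarrow} j_!j^*\FC \longrightarrow \FC \stackrel{[1]}{\longrightarrow}.
\end{equation}
We call $\partial$ the {\bf attaching map} of $\FC$.

\begin{prop}
\label{prop-stable}
Let $\FC \in D(X)$ be even.
\begin{enumerate}
\item If $\GC$ is even and $j^*\GC \cong j^*\FC$, then $\FC \oplus i_*i^*\GC \cong \GC \oplus i_*i^*\FC$.
\item If $j^*\FC \cong \PC_1 \oplus \PC_2$, then $\FC \oplus i_*i^*\FC \cong \FC_1 \oplus \FC_2$ for some complexes $\FC_r$ with $j^*\FC_r \cong \PC_r$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $B \in D(Z)$ be even and let $\gamma : i_*B[-1] \to j_!j^*\FC$ be any morphism. By adjunction and Lemma~\ref{lem-stratum},
\[
\Hom(i_*B[-1], \FC) = \Hom(B, i^!\FC[1]) = 0,
\]
so \eqref{eq-triangle} shows that $\gamma$ factors through $\partial$. A column operation therefore turns the row $(\partial \;\; \gamma)$ into $(\partial \;\; 0)$, and
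\begin{equation}
\label{eq-absorb}
\Cone(\partial \;\; \gamma) \cong \FC \oplus i_*B.
\end{equation}

For (1), identify $j^*\GC$ with $j^*\FC$ and take for $\gamma$ the attaching map of $\GC$. By \eqref{eq-absorb} the cone of $(\partial \;\; \gamma)$ is $\FC \oplus i_*i^*\GC$. By symmetry it is also $\GC \oplus i_*i^*\FC$.

For (2), let $\partial_r : i_*i^*\FC[-1] \to j_!\PC_r$ be the components of $\partial$ and set $\FC_r := \Cone(\partial_r)$. Then $j^*\FC_r \cong \PC_r$, because $j^*i_* = 0$. Take $B = i^*\FC$ and let $\gamma$ have components $0$ and $\partial_2$. Subtracting the second column from the first, we get
\[
\FC \oplus i_*i^*\FC
\cong \Cone \begin{pmatrix} \partial_1 & 0 \\ \partial_2 & \partial_2 \end{pmatrix}
\cong \Cone \begin{pmatrix} \partial_1 & 0 \\ 0 & \partial_2 \end{pmatrix}
\cong \FC_1 \oplus \FC_2 . \qedhere
\]
\end{proof}

\begin{cor}
\label{cor-step}
Let $\FC$ be an indecomposable even complex with $j^*\FC \ne 0$. Then $j^*\FC$ is indecomposable, and any indecomposable even complex $\GC$ with $j^*\GC \cong j^*\FC$ is isomorphic to $\FC$.
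\end{cor}

\begin{proof}
As $i_*$ is fully faithful, Lemma~\ref{lem-stratum} and \eqref{assump-local} allow us to apply Lemma~\ref{lem-cancel} with $E = i_*i^*\FC$ or $E = i_*i^*\GC$. The summands which it removes vanish on $U$.

Applied to Proposition~\ref{prop-stable}(2), it shows that any decomposition of $j^*\FC$ is the restriction of a decomposition of $\FC$. So $j^*\FC$ is indecomposable. Applied to Proposition~\ref{prop-stable}(1), it gives a common direct summand $\GC'$ of $\FC$ and $\GC$ with $j^*\GC' \cong j^*\GC \neq 0$. So $\FC \cong \GC' \cong \GC$.
\end{proof}

\subsection{The uniqueness theorem}

\begin{thm}[Juteau-Mautner-Williamson]
\label{thm-main}
For every indecomposable parity complex $\FC$ there are $\lambda \in \Lambda$, an indecomposable $\LC \in \Loc(X_\lambda)$ and $m \in \ZM$ such that:
\begin{enumerate}
\item $\supp \FC = \ov{X}_\lambda$, which is irreducible;
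\item $i_\lambda^*\FC \cong \LC[m]$;
\item if $\GC$ is an indecomposable parity complex supported on $\ov{X}_\lambda$ with $i_\lambda^*\GC \cong \LC[m]$, then $\GC \cong \FC$.
\end{enumerate}
\end{thm}

\begin{proof}
An indecomposable parity complex is even or odd, so after a shift we may assume that $\FC$ is even. We use induction on the number of strata. Let $Z$ be a stratum of minimal dimension. It is closed, and we keep the notation of Section~\ref{subsec-attach}.

If $j^*\FC = 0$, then $\FC \cong i_*\LC[m]$ with $\LC$ indecomposable, by Lemma~\ref{lem-stratum}. All three claims are then clear, with $X_\lambda = Z$.

Otherwise $j^*\FC$ is indecomposable by Corollary~\ref{cor-step}. By induction the theorem holds for $j^*\FC$, with some $\lambda$, $\LC$ and $m$. This gives (2), and shows that $\ov{X}_\lambda \subset \supp \FC \subset \ov{X}_\lambda \cup Z$. The stratum $Z$ is either contained in $\ov{X}_\lambda$ or disjoint from it. In the latter case $\FC$ is the direct sum of its parts on these two closed sets, so it vanishes on $Z$. This gives (1).

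A complex $\GC$ as in (3) is even, since $i_\lambda^*\GC \cong i_\lambda^*\FC$ is even and non-zero. By Corollary~\ref{cor-step}, $j^*\GC$ is indecomposable. Hence $j^*\GC \cong j^*\FC$ by induction, and $\GC \cong \FC$ by the same corollary.
\end{proof}

\begin{remark}
\begin{enumerate}
\item A reader willing to grant that $D(X)$ is Krull-Remak-Schmidt may skip Lemma~\ref{lem-cancel}. Corollary~\ref{cor-step} then follows by comparing the indecomposable summands on the two sides of each isomorphism in Proposition~\ref{prop-stable}.
\item The theorem also holds for ind-varieties as in \cite[\S 2.7]{JMW}, since there any two complexes are supported on a common closed subvariety which is a finite union of strata.
\end{enumerate}
\end{remark}

\section{Complements}
\label{sec-complements}

\subsection{Restriction and multiplicities}

We first recover \cite[Proposition 2.11]{JMW}.

\begin{cor}
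\label{cor-open}
Let $\FC$ be an indecomposable parity complex and $V$ an open union of strata. If $\FC_{|V}$ is non-zero, then it is indecomposable.
\end{cor}

\begin{proof}
Remove the strata outside $V$ in order of increasing dimension, applying Corollary~\ref{cor-step} each time.
\end{proof}

For the rest of this subsection $k$ is a field, so that $\Loc(X_\lambda)$ is semi-simple by \eqref{assump-odd}. For $\LC$ simple, the {\bf parity sheaf} $\EC(\lambda, \LC)$ is the indecomposable parity complex supported on $\ov{X}_\lambda$ which extends $\LC[d_\lambda]$, if there is one. We extend this notation additively in $\LC$. For a parity complex $\FC$, consider the natural maps
\[
D_\lambda^n : \HC^n(i_\lambda^!\FC) \to \HC^n(i_\lambda^*\FC).
\]

\begin{cor}
\label{cor-mult}
For any parity complex $\FC$, the parity sheaves $\EC(\lambda, \im D_\lambda^n)$ exist and
\[
\FC \cong \bigoplus_{\lambda \in \Lambda,\; n \in \ZM} \EC(\lambda, \im D_\lambda^n)[-n-d_\lambda].
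\]
\end{cor}

\begin{proof}
By induction on the total rank of the sheaves $\HC^n(i_\lambda^*\FC)$, the complex $\FC$ is a finite sum of indecomposable parity complexes. Both sides are additive, so by Theorem~\ref{thm-main} we may assume that $\FC = \EC(\mu, \LC)[-q-d_\mu]$ with $\LC$ simple. As $X_\mu$ is open in $\supp \FC$, the image of $D_\mu^n$ is $\LC$ for $n = q$ and zero otherwise.

It remains to see that $D_\lambda^n \ne 0$ forces $\lambda = \mu$. Let $V$ be the complement of $\ov{X}_\lambda \setminus X_\lambda$, and $i : X_\lambda \to V$ the closed inclusion. By semi-simplicity and Lemma~\ref{lem-stratum}, for some $\LC' \neq 0$ the identity of $\LC'[-n]$ factors through the natural map $i_\lambda^!\FC \to i_\lambda^*\FC$. By adjunction, $i_*\LC'[-n]$ is a direct summand of $\FC_{|V}$, and by Corollary~\ref{cor-open} it is all of $\FC_{|V}$. Hence $\supp \FC = \ov{X}_\lambda$, and $\lambda = \mu$.
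\end{proof}

\begin{remark}
When $\FC$ is the direct image of the shifted constant sheaf under a proper even map with smooth source, the $D_\lambda^n$ are given by intersection forms and this is \cite[Theorem 3.13]{JMW}. The idea of splitting off a summand along a closed stratum is taken from the proof given there.
\end{remark}

\subsection{Other coefficients}

If all local systems on the strata are constant, then \eqref{assump-local} holds for every Noetherian local ring $k$. For example, Theorem~\ref{thm-main} applies to a flag variety stratified by Schubert cells with coefficients in $\ZM_{(p)}$, a case not covered by \cite{JMW}.

Proposition~\ref{prop-stable} uses neither \eqref{assump-local} nor the locality of $k$, and so it holds even over $\ZM$. We conclude with an example showing that cancellation, and with it the theorem, can fail there.

\begin{ex}
Let $k = \ZM$ and $\dagger = 0$. For $n = 2, 3$, let $\pi_n : \Sigma_n \to Y_n$ be the contraction of the $(-n)$-curve in the Hirzebruch surface $\Sigma_n$. Let $X$ be the union of $Y_2$ and $Y_3$, glued at their singular points. We stratify $X$ by the common point $Z$ and the two sets $Y_n \setminus Z$. These two strata are line bundles over $\mathbb{P}^1$, so \eqref{assump-odd} holds.

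The complex $\FC_n := \pi_{n*}\underline{\ZM}$ is even, and the map $H^2(i^!\FC_n) \to H^2(i^*\FC_n)$ is multiplication by $-n$ on $\ZM$. Since $2$ and $3$ are coprime, the identity of $i_*\ZM[-2]$ factors through $\FC_2 \oplus \FC_3$. Thus
\[
\FC \oplus i_*\ZM[-2] \cong \FC_2 \oplus \FC_3
\]
for an even complex $\FC$ with $H^2(i^*\FC)$ of rank one.

Suppose that no indecomposable summand of $\FC$ has support $X$. Then $\FC \cong \GC_2 \oplus \GC_3$, where $\GC_n$ is even, is supported on $Y_n$ and extends the constant sheaf on $Y_n \setminus Z$. As $H^3(i^!\GC_n) = 0$, the free module $H^2(i^*\GC_n)$ surjects onto the second cohomology of the link of $Z$ in $Y_n$, which is $\ZM/n$. So $H^2(i^*\FC)$ has rank at least two, a contradiction. Hence there is an indecomposable even complex on $X$ with reducible support.
\end{ex}

\begin{thebibliography}{BHMPW}

\bibitem[AHR]{AHR} P.~N. Achar, W.~Hardesty and S.~Riche, \emph{On the Humphreys conjecture on support varieties of tilting modules}, arXiv:1707.07740.

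\bibitem[BBD]{BBD} A.~A. Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[BL]{BL} J.~Bernstein and V.~Lunts, \emph{Equivariant sheaves and functors}, Lecture Notes in Math. \textbf{1578}, Springer, 1994.

\bibitem[BHMPW]{BHMPW} T.~Braden, J.~Huh, J.~P. Matherne, N.~Proudfoot and B.~Wang, \emph{The parity module of a matroid}, arXiv:2610.20234.

\bibitem[CR]{CR} C.~W. Curtis and I.~Reiner, \emph{Methods of representation theory, Vol.~I}, Wiley, 1981.

\bibitem[EK]{EK} J.~N. Eberhardt and S.~Kelly, \emph{Mixed motives and geometric representation theory in equal characteristic}, arXiv:1609.05956.

\bibitem[HW]{HW} C.~Hone and G.~Williamson, \emph{Geometric extensions}, arXiv:2309.11780.

\bibitem[JMW]{JMW} D.~Juteau, C.~Mautner and G.~Williamson, \emph{Parity sheaves}, J. Amer. Math. Soc. \textbf{27} (2014), 1169--1212; arXiv:0906.2994.

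\bibitem[LC]{LC} J.~Le and X.-W. Chen, \emph{Karoubianness of a triangulated category}, J. Algebra \textbf{310} (2007), 452--457.

\bibitem[McN]{McN} P.~J. McNamara, \emph{Non-perverse parity sheaves on the flag variety}, arXiv:1812.00178.

\bibitem[Ri]{Ri} C.~M. Ringel, \emph{The category of modules with good filtrations over a quasi-hereditary algebra has almost split sequences}, Math. Z. \textbf{208} (1991), 209--223.

\bibitem[War]{War} R.~B. Warfield, Jr., \emph{A Krull-Schmidt theorem for infinite sums of modules}, Proc. Amer. Math. Soc. \textbf{22} (1969), 460--465.

\bibitem[Yin]{Yin} H.~Yin, \emph{Schanuel's lemma for extriangulated categories}, arXiv:2310.07302.

\end{thebibliography}

\end{document}
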